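\documentclass[12pt,a4paper]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\stmod}{\underline{\operatorname{mod}}\text{-}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tri}{\stackrel{+}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
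\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{question*}{Question}

\begin{document}

\title[Embeddings into derived categories of self-injective algebras]{Embeddings into derived categories of self-injective algebras and lifting of recollements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fully faithful functors from the bounded derived category of a finite dimensional algebra $\Lambda$ to that of a connected self-injective algebra $A$. No adjoints are assumed to exist, and no condition is put on the complement of the image. We first prove that, for $A$ not semisimple, such a functor is an equivalence as soon as its image generates the stable category of $A$. We then show that, when the stable category is Calabi--Yau of dimension different from $-1$, the functor is an equivalence whenever $\Lambda$ has infinite global dimension. This applies to the higher preprojective algebras of higher representation-finite algebras and to self-injective Jacobian algebras, and it shows that their unbounded derived categories are simple. We also answer a question of Saor\'in and Zvonareva on extending recollements of finite length algebras to ladders.
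\end{abstract}

\maketitle

\section{Introduction}

A recollement, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, presents a triangulated category $\D$ as glued from two others by means of six functors
\begin{equation}\label{rec}
\xymatrix{\mathcal{Y} \ar[r]^{i_*}& \D \ar@<3ex>[l]_{i^!}\ar@<-3ex>[l]_{i^*}\ar[r]^{j^*} & \mathcal{X}
\ar@<3ex>_{j_*}[l]\ar@<-3ex>_{j_!}[l]}
\end{equation}
(see Section \ref{sect.prelim} for the terminology). When the three terms are derived categories of algebras, t-structures, silting objects and many homological invariants of the middle algebra can be assembled from those of the outer ones. An algebra which cannot be decomposed in this way is called derived simple.

These notions depend on the level at which one works. The passage between bounded and unbounded derived categories was analysed for finite dimensional algebras in \cite{AKLY}. Saor\'in and Zvonareva \cite{SZ} treated thick subcategories of compactly generated categories, with stable categories of self-injective algebras among their examples. A self-injective algebra $A$ has thus three levels: the unbounded derived category $\D(A)$, the bounded one $\D^b(A)$, and the stable category $\stmod A$. The last is a quotient of $\D^b(A)$ and not a subcategory, so lifting information from it is a problem of a different kind.

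Liu and Yang \cite{LY} proved that a connected symmetric algebra is derived simple at the bounded level, and also at the unbounded level under a condition on self-extensions. The bounded statement for all connected self-injective algebras is given by Chen and Koenig \cite{CK}. At the unbounded level it fails in general. Indeed, by \cite{CFX} and the recent counterexample to Tachikawa's second conjecture \cite{OAI}, some connected symmetric algebra has a non-trivial stratifying ideal.

Derived simplicity only concerns decompositions in which \emph{both} pieces come from algebras. It does not prevent $\D^b(A)$ from containing the bounded derived category of another algebra as a proper subcategory, and this happens already for Nakayama algebras (see Example \ref{ex.sharp}). Embeddings coming from module categories were classified by Marks \cite{Ma} for preprojective algebras of Dynkin type. We consider arbitrary ones.

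\begin{question*}
Let $A$ be a connected self-injective algebra. To what extent is a fully faithful functor $\D^b(\Lambda)\lra\D^b(A)$ controlled by its image in $\stmod A$?
\end{question*}

Our first result says that essential surjectivity lifts from the stable level. In other words, a self-injective algebra is minimal: its derived category contains no smaller derived module category which accounts for all of its singularities.

\begin{theorem*}[see Theorem \ref{thm.main}]
Let $A$ be a connected self-injective algebra which is not semisimple, let $\Lambda$ be any finite dimensional algebra, and let $F:\D^b(\Lambda)\lra\D^b(A)$ be a fully faithful triangulated functor. If the image of $F$ generates $\stmod A$ as a thick subcategory, then $F$ is an equivalence.
\end{theorem*}

The statement is false when $\Lambda$ is a non-positive dg algebra with finite dimensional cohomology, and also when $A$ and $\Lambda$ are repetitive algebras. So the proof has to use both that $\Lambda$ is concentrated in degree zero and that there are finitely many simple modules. The first fact makes the Serre functor of $\Lambda$ right t-exact. The second makes the image of $F$ periodic under the Nakayama functor of $A$. Together they kill the obstruction to lifting a certain stable isomorphism to the derived category.

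When the stable category is Calabi--Yau, the hypothesis on the image can be replaced by a hypothesis on $\Lambda$ alone.

\begin{theorem*}[see Theorem \ref{thm.CY}]
Let $A$ be a connected self-injective algebra which is stably $d$-Calabi--Yau, with $d\neq -1$. If $\Lambda$ has infinite global dimension, then every fully faithful triangulated functor $\D^b(\Lambda)\lra\D^b(A)$ is an equivalence.
\end{theorem*}

\begin{corollary*}[see Corollary \ref{cor.simple}]
For such an algebra $A$, the category $\D(A)$ admits no non-trivial recollement by unbounded derived categories of algebras.
\end{corollary*}

These results cover the preprojective algebras of Dynkin type, their higher analogues, and the self-injective Jacobian algebras, whose Nakayama automorphisms can have any order. The counterexample mentioned above shows that the value $d=-1$ must be excluded in the corollary. Our proofs do not use \cite{CK}.

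We fall short of a complete answer to the Question. We do not classify the embeddings whose stable image generates a non-zero proper thick subcategory, nor those of algebras of finite global dimension. Both kinds exist. We also do not treat the general problem, posed in \cite{SZ}, of lifting a recollement once its TTF triple lifts.

The paper is organized as follows. Section \ref{sect.prelim} fixes the terminology and contains two auxiliary lemmas. In Section \ref{sect.lifting} we prove the first theorem. Section \ref{sect.CY} deals with stably Calabi--Yau algebras and with the examples that delimit our results. In the short Section \ref{sect.ladders} we use Serre duality once more to settle the question left open after \cite[Proposition 6.15]{SZ}.

\section{Preliminaries}\label{sect.prelim}

Except in Section \ref{sect.ladders}, $K$ is an arbitrary field and $D=\Hom_K(-,K)$. Categories and functors are $K$-linear, and subcategories are full and closed under isomorphisms. Algebras are finite dimensional unless otherwise stated, and modules are right modules. Triangles are written $X\lra Y\lra Z\tri$. We denote by $\thick(X)$ the smallest thick subcategory containing $X$, and by $\add(X)$ the subcategory of direct summands of finite direct sums of copies of $X$.

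\subsection{Semi-orthogonal decompositions and recollements:}
A \emph{semi-orthogonal decomposition} of a triangulated category $\D$ is a pair $(\U,\V)$ of triangulated subcategories such that $\Hom(\U,\V)=0$ and each object $M$ fits into a triangle
$$\Gamma M\lra M\lra V_M\tri,\qquad \Gamma M\in\U,\quad V_M\in\V.$$
Then $\V=\U^\perp$ and $\U={}^\perp\V$, so both subcategories are thick. Moreover $\Gamma$ is a triangulated functor, right adjoint to the inclusion of $\U$.

In a \emph{recollement} (\ref{rec}), the pairs $(i^*,i_*)$, $(i_*,i^!)$, $(j_!,j^*)$ and $(j^*,j_*)$ are adjoint, and $i_*$, $j_!$, $j_*$ are fully faithful. In addition, $(\operatorname{Im}j_!,\operatorname{Im}i_*)$ and $(\operatorname{Im}i_*,\operatorname{Im}j_*)$ are semi-orthogonal decompositions. The recollement is \emph{trivial} when $\mathcal{X}=0$ or $\mathcal{Y}=0$.

\subsection{Derived and stable categories:}
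For an algebra $A$ we put $\D(A)=\D(\text{Mod-}A)$ and $\D^b(A)=\D^b(\text{mod-}A)$. The latter is Hom-finite and Krull--Schmidt. It is indecomposable as a triangulated category when $A$ is connected. The \emph{compact} objects are those of $\thick(A)$. An object $X\in\D^b(A)$ is compact if and only if
\begin{equation}\label{eq.compact}
\text{for each }M\in\D^b(A)\text{ one has }\Hom(X,M[n])=0\text{ for }n\gg0.
\end{equation}
Dually, $X$ is isomorphic to a bounded complex of injective modules if and only if, for each $M\in\D^b(A)$, one has $\Hom(M,X[n])=0$ for $n\gg 0$. The Nakayama functor $\nu=-\otimes^{\mathbb{L}}_ADA$ gives an isomorphism
\begin{equation}\label{eq.serre}
D\Hom(P,M)\cong\Hom(M,\nu P),
\end{equation}
natural in the compact object $P$ and in $M\in\D^b(A)$ (see \cite[I.4.6]{H}).

Suppose now that $A$ is self-injective. Then $\nu$ is an exact autoequivalence of $\text{mod-}A$, and the bounded complexes of finitely generated injective modules are the compact objects. By Rickard's theorem \cite{R}, the stable category $\stmod A$ is the Verdier quotient of $\D^b(A)$ by the compact objects. We write $\sHom$ for its morphism spaces. An object of $\D^b(A)$ vanishes in $\stmod A$ exactly when it is compact.

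For $X,Y\in\D^b(A)$, the canonical map
\begin{equation}\label{eq.tate}
\Hom(X,Y[n])\lra\sHom(X,Y[n])\quad\text{is bijective for }n\gg0.
\end{equation}
Indeed, brutal truncations of projective resolutions reduce this to the case of two modules, where it holds for all $n>0$. Finally, the Auslander--Reiten formula (see \cite[IV.4]{ARS}) reads
\begin{equation}\label{eq.AR}
D\sHom(X,Y)\cong\sHom(Y,\nu X[-1]).
\end{equation}

\begin{lemma}\label{lem.connected}
If $A$ is connected and self-injective, then $\stmod A$ is not the direct sum of two non-zero triangulated subcategories.
\end{lemma}
\begin{proof}
We can assume that $A$ is not semisimple. Each simple module is then non-zero and indecomposable in $\stmod A$, so it lies in one of the two summands. Since $\Ext^1_A(S,S')=\sHom(S,S'[1])$ and the quiver of $A$ is connected, all the simple modules lie in the same summand. They generate $\stmod A$, so the other summand is zero.
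\end{proof}

The next lemma is a variant of a finiteness argument of Huisgen-Zimmermann and Saor\'in \cite{HS}. We give the proof, since we need it for complexes that are not known to be compact.

\begin{lemma}\label{lem.periodic}
Let $A$ be self-injective and let $X\in\D^b(A)$ satisfy $\Hom(X,X[1])=0$. Then $\nu^NX\cong X$ for some $N\geq1$.
\end{lemma}
\begin{proof}
Represent $X$ by a bounded complex of finite dimensional modules. Some power $\nu^r$, with $r\geq 1$, fixes each simple module up to isomorphism, and hence preserves dimensions. Let $\bar K$ be an algebraic closure of $K$ and put $\bar A=A\otimes_K\bar K$. Let $Z$ be the affine variety of complexes of $\bar A$-modules whose terms have the same dimensions as those of $X$, and let $X_z$ denote the complex given by $z\in Z$. Each $(\nu^{rl}X)\otimes_K\bar K$, for $l\geq0$, is of the form $X_z$ with $\Hom(X_z,X_z[1])=0$.

For such a point $z$, we claim that $X_w\cong X_z$ in $\D^b(\bar A)$ for all $w$ near $z$. Take a quasi-isomorphism $f:P\lra X_z$, where $P$ is a right bounded complex of finitely generated free modules. The terms of the complex $\Hom^\bullet_{\bar A}(P,X_w)$ are finite dimensional and independent of $w$. Its differentials $d^i_w$ depend algebraically on $w$. At $w=z$ it is exact in degree one. Since ranks are lower semicontinuous and $d_w^1d_w^0=0$, the rank of $d^0_w$ is constant near $z$.

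Hence the spaces $\operatorname{Ker}d^0_w$ form a vector bundle near $z$, and $f$ extends to an algebraic family of chain maps $f_w:P\lra X_w$. The cones of the $f_w$ have finite dimensional terms, and their cohomology lies in a fixed finite range of degrees. So their acyclicity is an open condition on $w$. This proves the claim.

A Noetherian space has no infinite family of pairwise disjoint non-empty open subsets. Therefore $\nu^{rl}X$ and $\nu^{rl'}X$ become isomorphic over $\bar K$, for some $l<l'$. They are then isomorphic over a finite extension of $K$. Restricting scalars and using the Krull--Schmidt property, we see that they are isomorphic over $K$. Take $N=r(l'-l)$.
\end{proof}

\section{On lifting from the stable category}\label{sect.lifting}

\begin{setup}\label{setup}
Throughout this section, $A$ is a self-injective algebra, $\Lambda$ is an algebra and $F:\D^b(\Lambda)\lra\D^b(A)$ is a fully faithful triangulated functor. We use the following notation.
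\begin{enumerate}
\item $\U$ is the essential image of $F$, and $T=F(\Lambda)$.
\item $(\U^{\leq0},\U^{\geq0})$ is the image of the canonical t-structure of $\D^b(\Lambda)$, and $\Hh\cong\text{mod-}\Lambda$ is its heart.
\item $h^n(M)=\Hom(T,M[n])$ for $M\in\D^b(A)$, and $\V$ is the subcategory of the objects $M$ such that $h^n(M)=0$ for all $n\in\mathbb{Z}$.
\end{enumerate}
\end{setup}

Note that $h^n(FX)\cong H^n(X)$. Applied to an object of $\U$, the word `compact' will always mean compact in $\D(A)$.

\begin{lemma}\label{lem.sod}
Suppose that $T$ is compact. The following assertions hold:
\begin{enumerate}
\item $(\U,\V)$ is a semi-orthogonal decomposition of $\D^b(A)$.
\item An object $X\in\D^b(\Lambda)$ is compact if and only if $FX$ is compact.
\item There is an integer $N\geq2$ such that $\nu^N\Hh=\Hh$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Each object of $\U^{\leq0}$ is a finite extension of non-negative shifts of the finitely many simple objects of $\Hh$. So there is a common upper bound for the degrees in which these objects have cohomology as complexes of $A$-modules. Hence, for each $M\in\D^b(A)$,
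\begin{equation}\label{eq.far}
\Hom(\U^{\leq-r},M)=0\quad\text{for }r\gg0.
\end{equation}
For every $r$, an object $U\in\U$ fits into a triangle $P\lra U\lra U'\tri$ with $P\in\thick(T)$ and $U'\in\U^{\leq-r}$. Together with (\ref{eq.far}), this gives $\Hom(\U,\V)=0$.

Fix $M$ and an integer $r$ as in (\ref{eq.far}). Then $h^n(M)=0$ for $n\leq-r$. Since $T$ is compact, we also have $h^n(M)=0$ for $n\gg0$.

Suppose that an object $M'$ satisfies $h^n(M')=0$ for $n>j$. Choose a morphism $T_0[-j]\lra M'$, with $T_0\in\add(T)$, which is surjective on $h^j$. Its cone $M''$ satisfies $h^n(M'')=0$ for $n\geq j$, because $T$ has no self-extensions. Starting from $M$, we repeat this step finitely many times and use the octahedral axiom. We obtain a morphism $f:P\lra M$, with $P\in\thick(T)$, such that $h^n(\operatorname{cone}(f))=0$ for $n\geq-r$. Thus $h^n(f)$ is bijective for $n>-r$.

Let $P'\lra P\lra U\tri$ be the truncation triangle in $\U$ with $P'\in\U^{\leq-r}$ and $U\in\U^{>-r}$. By (\ref{eq.far}), $f$ factors through a morphism $U\lra M$. This morphism is bijective on $h^n$ for $n>-r$, and for $n\leq-r$ both $h^n(U)$ and $h^n(M)$ vanish. So its cone lies in $\V$.

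2) Let $\Gamma$ be the right adjoint to the inclusion of $\U$. Since $\Hom(FX,M[n])\cong\Hom(FX,(\Gamma M)[n])$, the assertion follows from (\ref{eq.compact}).

3) By Lemma \ref{lem.periodic} there is an $N\geq2$ with $\nu^NT\cong T$. Then $\nu^N\V=\V$, and so $\nu^N\U=\U$. Finally, $\Hh$ consists of the objects $U\in\U$ with $h^n(U)=0$ for $n\neq0$.
\end{proof}

When $T$ is compact, we put $\Sigma=\Gamma\circ\nu$. This is the usual formula for the Serre functor of a semi-orthogonal component \cite{BK}. The next lemma expresses the fact that $\Lambda$ is an ordinary algebra; compare \cite[Section 3]{RR}.

\begin{lemma}\label{lem.rightexact}
If $T$ is compact, then $\Sigma(\U^{\leq0})\subseteq\U^{\leq0}$.
\end{lemma}
\begin{proof}
By (\ref{eq.serre}) we have $h^n(\Sigma T)\cong\Hom(T,\nu T[n])\cong D\Hom(T[n],T)$, which is zero for $n\neq0$. Hence $\Sigma T\in\Hh$.

As $\Hh$ has finitely many simple objects, there is a least integer $c\geq0$ with $\Sigma(\Hh)\subseteq\U^{\leq c}$. Each $Y\in\Hh$ fits into an exact sequence $0\to Y_1\to T_0\to Y\to0$ in $\Hh$ with $T_0\in\add(T)$. This gives a triangle $\Sigma T_0\lra\Sigma Y\lra\Sigma Y_1[1]\tri$. If $c\geq1$, then it shows that $\Sigma Y\in\U^{\leq c-1}$, against the choice of $c$. So $c=0$, and the lemma follows.
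\end{proof}

The lifting step of our argument is the following.

\begin{lemma}\label{lem.retraction}
Let $W\stackrel{\varepsilon}{\lra}M\stackrel{g}{\lra}Q\tri$ be a triangle in $\D^b(A)$ such that
\begin{enumerate}
\item[a)] $Q$ is compact, and $M$ is indecomposable and not compact;
\item[b)] $\Hom(W[1],\nu M)=0$.
\end{enumerate}
Then $\varepsilon$ is a retraction.
\end{lemma}
\begin{proof}
By b), the map $g^*:\Hom(Q,\nu M)\lra\Hom(M,\nu M)$ is injective. Let $\pi:P\lra M$ be given by a brutal truncation of a projective resolution of $M$, so that $P$ is compact. We truncate so far to the left that the cohomology of $\operatorname{cone}(\pi)$ lies in degrees lower than all those where $\nu M$ has cohomology. Then $\Hom(\operatorname{cone}(\pi),\nu M)=0$, so $\pi^*:\Hom(M,\nu M)\lra\Hom(P,\nu M)$ is injective too. Hence
$$(g\pi)^*:\Hom(Q,\nu M)\lra\Hom(P,\nu M)$$
is injective. By (\ref{eq.serre}), and since $\nu$ is an equivalence, its dual is identified with
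$$(g\pi)_*:\Hom(M,P)\lra\Hom(M,Q),$$
which is therefore surjective. So $g=g\pi s$ for some $s:M\lra P$.

The endomorphism $\pi s$ is not invertible, because $M$ is not compact. As $\End(M)$ is local, $1-\pi s$ is invertible. The equality $g(1-\pi s)=0$ then gives $g=0$.
\end{proof}

We are ready for the main result of the section.

\begin{theorem}\label{thm.main}
In Setup \ref{setup}, let $A$ be connected and not semisimple. If the image of $\U$ generates $\stmod A$ as a thick subcategory, then $F$ is an equivalence.
\end{theorem}
\begin{proof}
\emph{Step 1: $T$ and all the objects of $\V$ are compact.} The objects $M$ such that $\sHom(T,M[n])=0$ for $n\gg0$ form a thick subcategory of $\stmod A$. By (\ref{eq.tate}) it contains the image of $\U$, so it is the whole category. By (\ref{eq.tate}) and (\ref{eq.compact}), $T$ is compact, and Lemma \ref{lem.sod} applies.

Let $V\in\V$. Since $\Hom(\U,V[n])=0$ for all $n$, the same argument shows that, for each $M\in\D^b(A)$, one has $\Hom(M,V[n])=0$ for $n\gg0$. So $V$ is isomorphic to a bounded complex of injective modules, that is, it is compact.

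\smallskip
\emph{Step 2: the morphisms $\varepsilon_Y$.} Fix $N\geq2$ with $\nu^N\Hh=\Hh$. The counit of $\Gamma$ gives a natural transformation $\Sigma\lra\nu$ whose cones lie in $\V$. So the composition
$$\Sigma^{N-1}\lra\nu\Sigma^{N-2}\lra\cdots\lra\nu^{N-1}$$
is a natural transformation whose cones are compact. For $Y\in\Hh$ we evaluate it at $\nu^{-N}Y\in\Hh$. We obtain a morphism
$$\varepsilon_Y:W_Y:=\Sigma^{N-1}(\nu^{-N}Y)\lra\nu^{-1}Y,$$
which is natural in $Y$ and has a compact cone. By Lemma \ref{lem.rightexact} we have $W_Y\in\U^{\leq0}$, and therefore $\Hom(W_Y[1],Y)=0$. This is condition b) of Lemma \ref{lem.retraction} for $M=\nu^{-1}Y$. We conclude:

\smallskip
$(\star)$ If $Y\in\Hh$ is indecomposable and not compact, then $\varepsilon_Y$ is a retraction. In particular $\nu^{-1}Y\in\U^{\leq0}$.

\smallskip
\emph{Step 3: if $S$ and $S'$ are simple objects of $\Hh$, with $S$ compact and $S'$ not compact, then there are no non-split extensions between them.} By (\ref{eq.serre}) and $(\star)$,
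$$D\Hom(S,S'[1])\cong\Hom(S'[1],\nu S)\cong\Hom(\nu^{-1}S'[1],S)=0.$$

For the other direction, suppose that $0\to S\to E\stackrel{p}{\to}S'\to0$ is a non-split exact sequence in $\Hh$. Then $E$ is indecomposable and not compact, so $(\star)$ applies to $E$ and to $S'$. The naturality of $\varepsilon$ gives a commutative square
$$\xymatrix{\Hom(\nu^{-1}S',S')\ar[r]^{(\nu^{-1}p)^*}\ar[d]_{\varepsilon_{S'}^*}&\Hom(\nu^{-1}E,S')\ar[d]^{\varepsilon_E^*}\\
\Hom(W_{S'},S')\ar[r]&\Hom(W_E,S').}$$
The left arrow is injective, since $\varepsilon_{S'}$ is a retraction. The bottom arrow is injective, since $W_S\lra W_E\lra W_{S'}\tri$ is a triangle and $\Hom(W_S[1],S')=0$. Hence the top arrow is injective. It is the last map of the exact sequence
$$\Hom(\nu^{-1}E[1],S')\to\Hom(\nu^{-1}S[1],S')\to\Hom(\nu^{-1}S',S')\to\Hom(\nu^{-1}E,S').$$
The first term vanishes, because $\nu^{-1}E\in\U^{\leq0}$. So $\Hom(\nu^{-1}S[1],S')=0$. Applying (\ref{eq.serre}) to the compact object $\nu^{-1}S[1]$, we get $\Hom(S',S[1])=0$, which is a contradiction.

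\smallskip
\emph{Step 4: conclusion.} By Step 3, the partition of the simple objects of $\Hh$ into non-compact and compact ones comes from a decomposition of $\Lambda$ as a product of two algebras. Thus $\U=\U_1\oplus\U_2$, where $\U_1$ is generated by the non-compact simple objects and $\U_2$ by the compact ones. We have $\U_1\neq0$. Otherwise every object of $\D^b(A)$ would be compact, and $A$ would be semisimple.

Let $S'$ be a non-compact simple object of $\Hh$ and let $V\in\V$. Since $V$ is compact and $\nu^{-1}S'\in\U$, we have
$$D\Hom(V,S'[n])\cong\Hom(\nu^{-1}S'[n],V)=0\quad\text{for all }n\in\mathbb{Z}.$$
Hence $\U_1$ is orthogonal on both sides to $\V$, as well as to $\U_2$. It follows that $\D^b(A)$ is the direct sum of $\U_1$ and of the triangulated subcategory generated by $\U_2$ and $\V$. Since $A$ is connected, the second summand is zero. So $\V=0$ and $\U=\D^b(A)$.
\end{proof}

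We immediately get:

\begin{corollary}\label{cor.sod}
Let $A$ be a connected self-injective algebra which is not semisimple, and consider a semi-orthogonal decomposition of $\D^b(A)$. If one of its two components is non-zero and consists of compact objects, then the other one is not equivalent to $\D^b(\Lambda)$ for any algebra $\Lambda$.
\end{corollary}

Nothing else is required of the first component. It may be generated by an exceptional sequence, for instance, or have trivial Grothendieck group.

\section{Stably Calabi--Yau algebras}\label{sect.CY}

\subsection{Embeddings and recollements}

In view of (\ref{eq.AR}), the following condition holds when $\stmod A$ is a $d$-Calabi--Yau triangulated category. We do not need the isomorphisms to be natural.

\begin{definition}
A self-injective algebra $A$ is \emph{stably $d$-Calabi--Yau} when $\nu M\cong M[d+1]$ in $\stmod A$, for every object $M$.
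\end{definition}

\begin{lemma}\label{lem.CY}
Let $A$ be stably $d$-Calabi--Yau, with $d\neq-1$, and let $X,Y\in\D^b(A)$.
\begin{enumerate}
\item If $\nu^NX\cong X$ for some $N\geq1$, and $\Hom(X,Y[n])=0$ for $n\gg0$, then $\sHom(X,Y[n])=0$ for all $n\in\mathbb{Z}$.
\item If $\Hom(X,X[n])=0$ for all $n>0$, then $X$ is compact.
\end{enumerate}
\end{lemma}
\begin{proof}
1) We have $X\cong X[N(d+1)]$ in $\stmod A$. So the sequence of spaces $\sHom(X,Y[n])$ is periodic in $n$. By (\ref{eq.tate}) it vanishes for $n\gg0$.

2) By Lemma \ref{lem.periodic}, assertion 1 applies with $Y=X$. It gives $\sHom(X,X)=0$.
\end{proof}

\begin{theorem}\label{thm.CY}
Let $A$ be a connected self-injective algebra which is stably $d$-Calabi--Yau, with $d\neq-1$. If $\Lambda$ is an algebra of infinite global dimension, then every fully faithful triangulated functor $F:\D^b(\Lambda)\lra\D^b(A)$ is an equivalence.
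\end{theorem}
\begin{proof}
We use the notation of Setup \ref{setup}. The object $T$ is compact by Lemma \ref{lem.CY}(2), so Lemma \ref{lem.sod} applies. Since $\Lambda$ has infinite global dimension, $\U$ contains a non-compact object. In particular $A$ is not semisimple.

A positive power of $\nu$ restricts to an autoequivalence of $\Hh$. So a further power fixes each of the finitely many simple objects $S$ of $\Hh$, up to isomorphism. Lemma \ref{lem.CY}(1) then gives $\sHom(S,V[n])=0$ for all $V\in\V$ and $n\in\mathbb{Z}$. Hence $\sHom(U,V)=0$ for all $U\in\U$ and $V\in\V$. By (\ref{eq.AR}) we also have
$$\sHom(V,U)\cong D\sHom(U,\nu V[-1])\cong D\sHom(U,V[d])=0.$$
Therefore the triangles of the decomposition $(\U,\V)$ split in $\stmod A$, and this category is the direct sum of the essential images of $\U$ and $\V$. The first of them is non-zero, so by Lemma \ref{lem.connected} it is all of $\stmod A$. Now Theorem \ref{thm.main} shows that $F$ is an equivalence.
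\end{proof}

The use of the Calabi--Yau property to split a semi-orthogonal decomposition is standard; see \cite[Section 3]{LY}. Here it is available only at the stable level, and Theorem \ref{thm.main} is what lifts its conclusion.

For the next corollary, consider a recollement (\ref{rec}) with $\mathcal{Y}=\D(B)$, $\D=\D(A)$ and $\mathcal{X}=\D(C)$, where $B$ and $C$ are $K$-algebras of arbitrary dimension. We shall use the following facts from \cite[Theorem I and Lemmas 2.9 and 2.10]{AKLY}:
\begin{itemize}
\item $B$ and $C$ are finite dimensional;
\item $A$ has finite global dimension if and only if $B$ and $C$ do;
\item $j_!C$ is compact, and $i_*$ sends $\D^b(B)$ to $\D^b(A)$;
\item $\thick(i_*i^*A)=\thick(i_*B)$.
\end{itemize}

\begin{corollary}\label{cor.simple}
Let $A$ be as in Theorem \ref{thm.CY}. Then every recollement of $\D(A)$ by unbounded derived categories $\D(B)$ and $\D(C)$ of $K$-algebras is trivial.
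\end{corollary}
\begin{proof}
The objects $j_!C$ and $i_*B$ lie in $\D^b(A)$, and $\Hom(j_!C,i_*B[n])=0$ for all $n$. If $A$ is semisimple, hence simple, this forces one of them to be zero. So we can assume that $A$ has infinite global dimension, and then so does $B$ or $C$.

If $B$ has infinite global dimension, then $i_*:\D^b(B)\lra\D^b(A)$ is an equivalence by Theorem \ref{thm.CY}. So $j_!C\in\operatorname{Im}i_*$, and $C=0$.

Suppose that $C$ has infinite global dimension. The object $i_*B$ is compact by Lemma \ref{lem.CY}(2). Hence so is $i_*i^*A$, and the triangle $j_!j^*A\lra A\lra i_*i^*A\tri$ shows that $j_!j^*A$ is compact. As $j_!$ is fully faithful and preserves coproducts, $j^*A$ is compact in $\D(C)$. The isomorphisms $H^n(j_*X)\cong\Hom(j^*A,X[n])$ then show that $j_*$ sends $\D^b(C)$ to $\D^b(A)$. By Theorem \ref{thm.CY} this restriction is an equivalence. So $i_*B\in\operatorname{Im}j_*$, and $B=0$.
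\end{proof}

\begin{remark}
Suppose that every non-projective finite dimensional $A$-module has non-zero self-extensions in infinitely many degrees. Then $i_*i^*A$ is compact by \cite[Proposition 4.1]{LY}. For such algebras, Corollary \ref{cor.simple} is close to what one gets by combining that result with \cite{CK}. Theorems \ref{thm.main} and \ref{thm.CY} are not statements about recollements of derived module categories, since they involve only one algebra besides $A$.
\end{remark}

Recall that an algebra homomorphism $A\lra\Lambda$ is a \emph{homological epimorphism} when the restriction functor $\D(\Lambda)\lra\D(A)$ is fully faithful. For preprojective algebras of Dynkin type, the following is covered by the classification in \cite{Ma}.

\begin{corollary}
Let $A$ be as in Theorem \ref{thm.CY}, and let $\lambda:A\lra\Lambda$ be a homological epimorphism to a finite dimensional algebra. Then either $\lambda$ is an isomorphism or $\Lambda$ is semisimple.
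\end{corollary}
\begin{proof}
By Lemma \ref{lem.CY}(2) the $A$-module $\Lambda$ is compact, so it is projective and injective. The restriction functor on modules is exact and fully faithful, and hence $\Lambda$ is self-injective. If $\Lambda$ is not semisimple, then it has infinite global dimension. By Theorem \ref{thm.CY} the restriction functor is then an equivalence of bounded derived categories. So $A$ lies in its image, which means that $\lambda$ is bijective.
\end{proof}

\subsection{Examples}

\begin{example}
The results of this section apply to the connected algebras in the following classes.
\begin{enumerate}
\item The $(n+1)$-preprojective algebras of $n$-representation-finite algebras, with $n\geq1$. They are self-injective and stably $(n+1)$-Calabi--Yau \cite[Corollary 4.6]{IO}. The case $n=1$ gives the preprojective algebras of Dynkin type.
\item The self-injective endomorphism algebras of cluster-tilting objects in Hom-finite $2$-Calabi--Yau triangulated categories, over an algebraically closed field. They are stably $3$-Calabi--Yau \cite[Theorem 3.3]{KR}. By \cite{Am}, they include all finite dimensional self-injective Jacobian algebras of quivers with potential. Among these are the algebras of symmetric Postnikov diagrams \cite{Pa}, where Nakayama automorphisms of every order occur \cite{PTZ}.
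\end{enumerate}
\end{example}

The next examples delimit our hypotheses. We write $N_{n,\ell}$ for the path algebra of the oriented cycle with $n$ vertices, modulo the paths of length $\ell$.

\begin{example}\label{ex.sharp}
\begin{enumerate}
\item Let $A=N_{n,2}$, with $n\geq2$, and let $e$ be a primitive idempotent. We have $\nu S\cong S[1]$ in $\stmod A$ for each simple module $S$, so $A$ is stably $0$-Calabi--Yau. Since $eAe=K$, the subcategory $\thick(eA)$ is a copy of $\D^b(K)$. So Theorem \ref{thm.CY} fails for algebras $\Lambda$ of finite global dimension.

\item In the same example, the right orthogonal of $\thick(eA)$ is a proper subcategory of $\D^b(A)$ which generates $\stmod A$. It is the category of dg modules with finite dimensional cohomology over the derived quotient of $A$ by $e$. This quotient is a non-positive dg algebra with finite dimensional cohomology. So Theorem \ref{thm.main} fails if $\Lambda$ is allowed to be such a dg algebra.

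\item Let $A=N_{3,3}$ and $e=e_1+e_2$. Then $eAe\cong N_{2,2}$, and $eA$ is projective as a left $eAe$-module. So $-\otimes_{eAe}eA$ gives a fully faithful functor $\D^b(N_{2,2})\lra\D^b(N_{3,3})$. It is not an equivalence, as the numbers of simple modules differ. All modules over $N_{3,3}$ are $\Omega$-periodic in the stable category, so periodicity cannot replace the Calabi--Yau condition in Theorem \ref{thm.CY}.

\item Let $\hat K$ be the repetitive algebra of $K$. Its simple modules $S_i$, for $i\in\mathbb{Z}$, can be indexed so that $\Omega S_i\cong S_{i+1}$. The objects $S_i[i]$ generate $\D^b(\text{mod-}\hat K)$ and have no extensions in non-zero degrees. They span the $K$-linear category of the ordered set $\mathbb{Z}$. Since $\mathbb{Z}\setminus\{0\}$ is order-isomorphic to $\mathbb{Z}$, tilting theory shows that the $S_i$ with $i\neq0$ generate a proper subcategory equivalent to $\D^b(\text{mod-}\hat K)$. Each $S_i$ generates the stable category. So Theorem \ref{thm.main} fails when there are infinitely many simple modules.

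\item Symmetric algebras are stably $(-1)$-Calabi--Yau. By \cite{OAI}, Tachikawa's second conjecture fails for a symmetric algebra over a certain field of characteristic two. By \cite[Theorem 1.3]{CFX}, some connected symmetric algebra over that field then has a non-trivial stratifying ideal. Such an ideal gives a non-trivial recollement of unbounded derived categories. So Corollary \ref{cor.simple} fails for $d=-1$.
\end{enumerate}
\end{example}

\section{Ladders over finite length algebras}\label{sect.ladders}

In this section $K$ is any commutative ring, and $A$, $B$, $C$ are $K$-algebras which have finite length as $K$-modules. Consider a recollement (\ref{rec}) with $\mathcal{Y}=\D^b(\text{mod-}B)$, $\D=\D^b(\text{mod-}A)$ and $\mathcal{X}=\D^b(\text{mod-}C)$. By \cite[Proposition 6.15]{SZ}, the following conditions are equivalent:
\begin{enumerate}
\item The restrictions of $j_!$, $j^*$, $i^*$ and $i_*$ belong to a recollement of $\mathcal{K}^b(\text{proj-}A)$ by $\mathcal{K}^b(\text{proj-}C)$ and $\mathcal{K}^b(\text{proj-}B)$.
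\item The functor $j_!:\mathcal{K}^b(\text{proj-}C)\lra\mathcal{K}^b(\text{proj-}A)$ has a left adjoint.
\end{enumerate}
Under these conditions, gluing silting objects by t-structures agrees with gluing them by co-t-structures \cite[Proposition 6.14]{SZ}. They are proved in \cite{SZ} when $K$ is a field or $C$ has finite global dimension, and the general case is left open there. The construction of adjoints from Serre functors, which goes back to \cite{BK}, settles it.

\begin{proposition}
The conditions above hold for every such recollement.
\end{proposition}
\begin{proof}
Factoring out the common annihilator of $A$, $B$ and $C$, we can assume that $K$ is Artinian. Let $D$ be the Matlis duality of $K$. For $R=A$ or $R=C$, the Nakayama functor is an equivalence $\nu_R:\mathcal{K}^b(\text{proj-}R)\lra\mathcal{K}^b(\text{inj-}R)$ which satisfies (\ref{eq.serre}).

An object $I\in\D^b(\text{mod-}R)$ lies in $\mathcal{K}^b(\text{inj-}R)$ if and only if, for each $M\in\D^b(\text{mod-}R)$, one has $\Hom(M,I[n])=0$ for $n\gg0$. Since $j^*$ has the left adjoint $j_!$, it therefore sends $\mathcal{K}^b(\text{inj-}A)$ to $\mathcal{K}^b(\text{inj-}C)$. So we can define
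$$j^\sharp=\nu_C^{-1}\circ j^*\circ\nu_A:\mathcal{K}^b(\text{proj-}A)\lra\mathcal{K}^b(\text{proj-}C).$$
For $P\in\mathcal{K}^b(\text{proj-}A)$ and $X\in\mathcal{K}^b(\text{proj-}C)$ we have natural isomorphisms
$$\Hom(P,j_!X)\cong D\Hom(j_!X,\nu_AP)\cong D\Hom(X,j^*\nu_AP)\cong\Hom(j^\sharp P,X).$$
Hence $j^\sharp$ is left adjoint to $j_!$.
\end{proof}

\end{document}
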